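\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\title[Berry's conjecture on quantum fractals in boxes]
{COUNTEREXAMPLES TO BERRY'S CONJECTURE ON QUANTUM FRACTALS IN BOXES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^d$ be a bounded domain, let $\Delta_\Omega$ be its
Dirichlet Laplacian, and consider the density
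$$
P_\Omega(x,t)=\bigl|e^{it\Delta_\Omega}\mathbf 1_\Omega(x)\bigr|^2 .
$$
Berry conjectured in 1996 that, for a box $\Omega$ of arbitrary shape and
finite surface area, the graph of $P_\Omega(\cdot,t)$ is a fractal
hypersurface of dimension $d+\frac12$ for almost every $t$. For the
box-counting dimension this is a theorem when $d=1$. We show that it is false
for every $d\geq2$. In a generic star-shaped Lipschitz box, at almost every
time, the density is essentially unbounded on every open set. For $d\geq3$
it is nowhere locally in $L^q$ when $q>d/(d-2)$, and this exponent is sharp.
The conjecture also fails for some convex boxes with $C^{1,1}$ boundary. The
proof rests on the decay of the Kuznecov tail of $\mathbf 1_\Omega$, which
allows us to follow the solution at a focal point without knowing the
billiard dynamics in the rest of the box.
\end{abstract}

\maketitle

\section{Introduction}
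\label{sec:introduction}

Let $\Omega\subset\R^d$ be a bounded domain, which we call a \emph{box}. Let
$\{e_j\}$ be an orthonormal basis of real Dirichlet eigenfunctions, with
$-\Delta e_j=E_je_j$. The solution of the Schr\"odinger equation that starts
from the uniform state is
\[
\Psi_\Omega(x,t):=\sum_j a_je^{-itE_j}e_j(x),
\qquad a_j:=\int_\Omega e_j\,dx,
\]
and its density is $P_\Omega:=|\Psi_\Omega|^2$. Physically, a particle is
spread evenly over a region and walls are suddenly raised around it. The
initial state violates the boundary condition, so the walls emit waves of
all frequencies.

Berry \cite{Berry1996} predicted that these waves interfere to form a
fractal whose dimension does not depend on the shape of the box. His
conjecture for the spatial profile reads as follows.

\medskip
\noindent\textbf{Berry's conjecture.}
\emph{If $\Omega$ has finite surface area, then for almost every $t$ the
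graph of $P_\Omega(\cdot,t)$ is a hypersurface of fractal dimension
$d+\frac12$.}
\medskip

He also predicted the dimension $7/4$ for the graph of $P_\Omega(x,\cdot)$ at
almost every $x$. For a boundary of dimension $d-1+\gamma$ he suggested the
values $d+(1+\gamma)/2$ and $(7+\gamma)/4$.

The rigorous literature takes the dimension to be the upper box-counting
dimension, and so do we. For $d=1$ the problem belongs to the theory of the
Talbot effect \cite{BerryKlein1996}. Oskolkov \cite{Oskolkov1992} proved that
the solution is continuous at irrational times. Rodnianski
\cite{Rodnianski2000} obtained the dimension $3/2$ for its real and imaginary
parts at almost every time. Chousionis, Erdo\u{g}an and Tzirakis
\cite{CET2015} treated the density, which confirms the conjecture for $d=1$.
See \cite{ErdoganShakan2019,Ataei2026} for further one-dimensional results.
For $d\geq2$, the closest work we know is that of Erdo\u{g}an, Huynh and
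McConnell \cite{EHM2024}. They prove dimension estimates on spheres and flat
tori, where the spectrum is explicit.

A general box presents a different difficulty. A wave of frequency $N$ is
reflected about $N$ times in a unit of time, so semiclassical approximation
says little about it. One quantity, however, is conserved and can be read off
from the boundary. It is the Kuznecov tail
\[
\mathcal T_\Omega(S):=\sum_{E_j>S}a_j^2 .
\]
Hu and Xi \cite{HuXi2026} recently studied such tails for the eigenfunctions
of an ambient manifold. Their idea is to regard the smoothed tail as a heat
loss, to compute the heat loss from the geometry near $\partial\Omega$, and to
return to the sharp tail by monotonicity. For Dirichlet eigenfunctions, this
shows that the waves of frequency about $N$ carry mass $O(1/N)$. We show that
two small opposite pieces of the wall can trap a fixed share of this mass,
at all large frequencies, and send it repeatedly through a prescribed point.
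The tail bound then shows that the remaining waves are too weak to cancel the
resulting peak.

\subsection*{Notation}

From now on $d\geq2$. We write $\Psi(t)=\Psi_\Omega(\cdot,t)$ and extend it
by zero outside $\Omega$. The letter $N$ runs through the powers of $2$. We
set $\ee(x):=e^{2\pi ix}$ and $y_\pm:=\max(\pm y,0)$, and $\nn$ is the outer
unit normal. The notation $X\lesssim Y$ means $X\leq CY$, with $C$
independent of the frequency parameters. For a continuous function $f$ on
$\Sph$, put
\[
\Omega_f:=\{r\omega:\ \omega\in\Sph,\ 0\leq r<e^{f(\omega)}\}.
\]

\subsection{Main results}

We begin with a class of boxes and with the notion of graph that we use for
discontinuous functions.

\begin{definition}[Star-shaped Lipschitz boxes]
For $L>0$, let $\mathcal X_L$ be the set of $L$-Lipschitz functions
$f:\Sph\to\R$, with the uniform metric. It is a complete metric space, and
each $\Omega_f$ with $f\in\mathcal X_L$ is a Lipschitz domain.
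\end{definition}

\begin{definition}[Completed graph]
Let $P_*(x)$ and $P^*(x)$ be the essential lower and upper limits at $x$ of a
measurable function $P$. The \emph{completed graph} of $P$ is
$\{(x,y):P_*(x)\leq y\leq P^*(x)\}$. If $P$ is continuous, this is the usual
graph.
\end{definition}

\begin{theorem}[Failure in a generic box]
\label{thm:generic}
Let $d\geq2$ and $L>0$. For every $f$ in a residual subset of $\mathcal X_L$,
the box $\Omega=\Omega_f$ has the following properties for almost every
$t\in\R$.
\begin{enumerate}
\item[(i)] $P_\Omega(\cdot,t)$ is essentially unbounded on every ball
$B\subset\Omega$.
\item[(ii)] If $d\geq3$, then $P_\Omega(\cdot,t)\notin L^q(B)$ for every ball
$B\subset\Omega$ and every $q>d/(d-2)$.
\end{enumerate}
\end{theorem}

Thus no finite family of cubes covers the graph over an open set. Cutting off
the large values does not help. Indeed, $P^*=\infty$ everywhere and
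$P_*\leq P<\infty$ almost everywhere. Hence, over any ball, a bounded part of
the completed graph has positive $(d+1)$-dimensional volume, and its
dimension is $d+1$.

The failure is not caused by corners or by lack of convexity.

\begin{theorem}[Failure in a convex box]
\label{thm:convex}
Let $d\geq2$ and $\varepsilon>0$. There exist a convex box $\Omega$ with
$C^{1,1}$ boundary, within Hausdorff distance $\varepsilon$ of the unit ball,
and a set $K\subset\Omega$ with $\vol(K)\geq(1-\varepsilon)\vol(\Omega)$, such
that the following holds. For almost every $t$, the conclusions of Theorem
\ref{thm:generic} are valid for every open ball $B\subset\Omega$ that meets
$K$. In particular, the completed graph of $P_\Omega(\cdot,t)$ has dimension
$d+1$.
\end{theorem}

The next result records what is true in every box. It shows that the exponent
$d/(d-2)$ above cannot be lowered.

\begin{theorem}[Bounds valid in every box]
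\label{thm:positive}
Let $0\leq\gamma<1$, and suppose that
\begin{equation}
\label{eq:layer}
\vol\{x\in\Omega:\dist(x,\partial\Omega)<r\}\leq Cr^{1-\gamma},
\qquad r>0.
\end{equation}
\begin{enumerate}
\item[(i)] For every $t$, the graph of $P_\Omega(\cdot,t)$ over a suitable
set of full measure has Hausdorff dimension at most $d+(1+\gamma)/2$. For
almost every $x$, the graph of $P_\Omega(x,\cdot)$ over a suitable set of full
measure has Hausdorff dimension at most $(7+\gamma)/4$.
\item[(ii)] If $\gamma=0$, then for almost every $t$ we have
$P_\Omega(\cdot,t)\in L^q_{\mathrm{loc}}(\Omega)$ for all $1\leq q<d/(d-2)$.
When $d=2$, this means all finite $q\geq1$.
\end{enumerate}
\end{theorem}

Every Lipschitz box satisfies \eqref{eq:layer} with $\gamma=0$.

\begin{remark}[Scope of the results]
Together with \cite{CET2015}, Theorem \ref{thm:generic} shows that Berry's
conjecture, in the box-counting form stated above, holds only for $d=1$. We
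do not decide whether the Hausdorff bounds in Theorem
\ref{thm:positive}(i) are always attained. We also leave open the prediction
$7/4$ for the time variable, and the spatial prediction within the class of
$C^2$ boxes.
\end{remark}

\begin{remark}[Relation to earlier methods]
Focusing by a spherical discontinuity is familiar from the Pinsky phenomenon
\cite{Pinsky1994}. It produces an isolated singular point, which could be
dismissed as an exception to Berry's law. The content of Theorems
\ref{thm:generic} and \ref{thm:convex} is that the singularities can fill the
box.

Our trapped waves are variants of the quasimodes of an open resonator
\cite{BabichBuldyrev1991}. Measuring a Helmholtz solution by its boundary
norm, with Rellich's identity applied to spectral clusters, follows Barnett
and Hassell \cite{BarnettHassell2011}. The large values of quadratic
exponential sums are classical; see \cite{FJK1977}. Theorem
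\ref{thm:positive} combines the tail bound with two known devices, a
pointwise inequality in the style of Haj{\l}asz \cite{Hajlasz1996} and the
short-interval Strichartz argument of Burq, G\'erard and Tzvetkov
\cite{BGT2004}.
\end{remark}

\subsection{Boxes with a focus}

Both counterexamples come from one local configuration. Let
$\Theta\subset\Sph$ be an open spherical cap, and let $-h$ be a positive first
Dirichlet eigenfunction of $\Theta$, so that $-\Delta_{\Sph}h=\Lambda h$. The
function $h$ solves an ordinary differential equation in the polar angle. It
therefore continues as a solution across $\partial\Theta$, where
$\nabla h\neq0$, and it is positive just outside $\overline\Theta$.

\begin{definition}[Focus]
\label{def:focus}
Let $m\geq4d+18$ be an integer. Let $\Omega$ be a $C^2$ box that is strictly
star-shaped, meaning that $(x-x_*)\cdot\nn>0$ on $\partial\Omega$ for some
$x_*$. A point $x_0\in\Omega$ is a \emph{focus of order $m$} if there are
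$R_+,R_->0$ and concentric caps $\Theta\Subset\Theta'$, of angular radius less
than $\pi/6$, such that:
\begin{enumerate}
\item[(i)] $h>0$ on $\overline{\Theta'}\setminus\overline\Theta$, and
$U:=|\nabla h|^2(h_+)^m$ satisfies $U\leq\frac12\min(R_+^2,R_-^2)$ on
$\Theta'$;
\item[(ii)] for each $\omega\in\Theta'$, the line $x_0+\R\omega$ meets
$\partial\Omega$ exactly at the two points
\[
x_0\pm r_\pm(\omega)\omega,
\qquad r_\pm(\omega):=R_\pm+U(\omega)/R_\pm;
\]
\item[(iii)] with $\ell:=R_++R_-$, the number $R_+/(2\ell)$ is rational and
has an odd denominator $Q$.
\end{enumerate}
\end{definition}

So the wall contains two opposite spherical mirrors centered at $x_0$, with
rims that bend slightly outward. The mirrors may be arbitrarily small. We
call an exponent $p$ \emph{supercritical} if $p=\infty$, or if $d\geq3$ and
$p>2d/(d-2)$.

\begin{theorem}[Blow-up at a focus]
\label{thm:focus}
For every supercritical $p$ there is $m_0=m_0(d,p)$ with the following
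property. If $x_0$ is a focus of $\Omega$ of order $m\geq m_0$, then for
almost every $t$ we have $\Psi(t)\notin L^p(B)$ for every ball
$B\subset\Omega$ centered at $x_0$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:tail} bounds the Kuznecov tail and proves Theorem
\ref{thm:positive}. Section \ref{sec:evolution} uses the tail bound to compute
the pairing of $\Psi(t)$ with Helmholtz solutions that are small on the wall.
Section \ref{sec:focus} constructs such solutions near a focus and proves
Theorem \ref{thm:focus}. Section \ref{sec:many} passes from one focus to many
and proves Theorems \ref{thm:generic} and \ref{thm:convex}.

\section{The Kuznecov tail and regularity in every box}
\label{sec:tail}

The purpose of this section is to establish the following estimate and to
derive Theorem \ref{thm:positive} from it. The proof is the Dirichlet version
of the heat-loss argument in \cite[Section 3]{HuXi2026}.

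\begin{proposition}[Tail bound]
\label{prop:tail}
If \eqref{eq:layer} holds, then
$\mathcal T_\Omega(S)\lesssim S^{-(1-\gamma)/2}$ for $S>0$.
\end{proposition}

\begin{proof}
Consider the heat loss
\[
H_\Omega(t):=\sum_j(1-e^{-tE_j})a_j^2
=\int_\Omega\bigl(1-e^{t\Delta_\Omega}\mathbf 1_\Omega\bigr)\,dx .
\]
The integrand is the probability that Brownian motion with generator
$\Delta$, started at $x$, leaves $\Omega$ by time $t$. The reflection
principle, applied to each coordinate, bounds it by
$2d\exp(-\dist(x,\partial\Omega)^2/(4dt))$. Integration by layers and
\eqref{eq:layer} give $H_\Omega(t)\lesssim t^{(1-\gamma)/2}$. Finally,
$(1-e^{-1})\mathcal T_\Omega(S)\leq H_\Omega(1/S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Set $\sigma:=(1-\gamma)/2$. Let $\Psi_N$ be the part of $\Psi$ with
$N^2\leq E_j<4N^2$, the eigenvalues below $1$ being included in $\Psi_1$.
By Proposition \ref{prop:tail}, uniformly in $t$,
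\begin{equation}
\label{eq:dyadic}
\|\Psi_N(t)\|_2+N^{-1}\|\nabla\Psi_N(t)\|_2+N^{-2}\|\partial_t\Psi_N(t)\|_2
\lesssim N^{-\sigma}.
\end{equation}

(i) Each $\Psi_N(t)$ lies in $H^1_0(\Omega)$. Summing \eqref{eq:dyadic} over
$N$ therefore gives
\[
\|\Psi(\cdot+z,t)-\Psi(\cdot,t)\|_2\lesssim|z|^{\sigma},
\qquad
\|\Psi(t+\tau)-\Psi(t)\|_2\lesssim|\tau|^{\sigma/2}.
\]
Fix $t$ and $0<\alpha<\sigma$, and put
\[
G(x):=\sum_{n\geq0}2^{n(\alpha+d)}
\int_{|z|<2^{-n}}|\Psi(x+z,t)-\Psi(x,t)|\,dz .
\]
Then $G\in L^2$. If $2^{-n-2}<|x-y|\leq2^{-n-1}$, averaging over
$B(x,2^{-n})\cap B(y,2^{-n})$ yields
\[
|\Psi(x,t)-\Psi(y,t)|\lesssim|x-y|^\alpha\bigl(G(x)+G(y)\bigr).
\]
So $P_\Omega(\cdot,t)$ is $\alpha$-H\"older on each set
$\{G+|\Psi(t)|\leq n\}$, and its graph over such a set has dimension at most
$d+1-\alpha$. These sets exhaust $\Omega$ up to a null set. Letting $\alpha$
increase to $\sigma$ along a sequence proves the first claim.

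For the second claim, define $G$ with time increments and $\alpha<\sigma/2$.
It belongs to $L^2(\Omega\times[-T,T])$ for every $T$. Hence for almost every
$x$ it is finite at almost every $t$. The same argument gives the bound
$2-\sigma/2=(7+\gamma)/4$.

(ii) Let $2<p<2d/(d-2)$, and define $a>2$ by $2/a+d/p=d/2$. For
$\zeta\in C_c^\infty(\Omega)$,
\[
(i\partial_t+\Delta)(\zeta\Psi_N)
=2\nabla\zeta\cdot\nabla\Psi_N+(\Delta\zeta)\Psi_N
\quad\text{in }\R^d,
\]
and the right side is $O(N^{1/2})$ in $L^2$. On a time interval $I$ of length
$1/N$, the Strichartz inequality \cite{KeelTao1998}
\[
\|v\|_{L^a(I;L^p)}\lesssim\inf_{t\in I}\|v(t)\|_2
+\|(i\partial_t+\Delta)v\|_{L^1(I;L^2)}
\]
gives $\|\zeta\Psi_N\|_{L^a(I;L^p)}\lesssim N^{-1/2}$. Adding $O(N)$ intervals,
we get
\[
\|\zeta\Psi_N\|_{L^a([-T,T];L^p)}\lesssim N^{1/a-1/2}.
\]
This is summable over $N$. Countably many choices of $p$, $\zeta$ and $T$
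finish the proof.
\end{proof}

\section{Pairing with Helmholtz solutions}
\label{sec:evolution}

Throughout this section $\Omega$ is a strictly star-shaped $C^2$ box, so
Proposition \ref{prop:tail} applies with $\gamma=0$. We show that Helmholtz
solutions which nearly vanish on $\partial\Omega$ may be treated as
eigenfunctions when they are paired with $\Psi(t)$.

\begin{proposition}
\label{prop:evolution}
Fix $c_0,T>0$. Let $\lambda_k\in[N,2N]$ be finitely many numbers with
$|\lambda_k-\lambda_{k'}|\geq c_0|k-k'|$. Let $u_k\in C^\infty(\R^d)$ satisfy
\[
\Delta u_k+\lambda_k^2u_k=0,
\qquad
\|u_k\|_{L^2(\partial\Omega)}\leq\delta/N .
\]
For $|\beta_k|\leq1$, set
\[
D(t):=\sum_k\beta_k
\Bigl(\int_\Omega\Psi(t)u_k\,dx-e^{-it\lambda_k^2}\int_\Omega u_k\,dx\Bigr).
\]
Then $\|D\|_{L^2(-T,T)}\leq C\delta N^{-1/2}$ for all large $N$, where $C$
depends only on $\Omega$, $c_0$ and $T$.
\end{proposition}

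For an integer $n\geq0$, the $n$th \emph{cluster} is
$I_n:=\{j:n\leq E_j<n+1\}$. We need a bound for normal derivatives within a
cluster.

\begin{lemma}
\label{lem:rellich}
If $V\in\operatorname{span}\{e_j:j\in I_n\}$, then
$\|\partial_\nn V\|_{L^2(\partial\Omega)}\lesssim\sqrt{n+1}\,\|V\|_2$.
\end{lemma}

\begin{proof}
Take $x_*$ as the origin. Since $V\in H^2(\Omega)\cap H^1_0(\Omega)$,
Rellich's identity gives
\[
\int_{\partial\Omega}(x\cdot\nn)|\partial_\nn V|^2
=2\operatorname{Re}\int_\Omega(\Delta V+nV)\,x\cdot\nabla\overline V
+dn\|V\|_2^2-(d-2)\|\nabla V\|_2^2 .
\]
Now use $\|\Delta V+nV\|_2\leq\|V\|_2$ and
$\|\nabla V\|_2\leq\sqrt{n+1}\,\|V\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:evolution}]
Put $\alpha_n^2:=\sum_{j\in I_n}a_j^2$. By Proposition \ref{prop:tail},
\begin{equation}
\label{eq:cluster-tail}
\sum_{n\geq S}\alpha_n^2\lesssim S^{-1/2},\qquad S\geq1 .
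\end{equation}
Write $c_{jk}:=\int_\Omega e_ju_k\,dx$. Then
\[
D(t)=\sum_k\beta_k\sum_ja_jc_{jk}\bigl(e^{-itE_j}-e^{-it\lambda_k^2}\bigr),
\]
and the series converges absolutely. Green's formula gives
$(E_j-\lambda_k^2)c_{jk}=-\int_{\partial\Omega}u_k\,\partial_\nn e_j$. By Lemma
\ref{lem:rellich}, for any numbers $q_j$,
\begin{equation}
\label{eq:cluster}
\Bigl|\sum_{j\in I_n}a_jq_j(E_j-\lambda_k^2)c_{jk}\Bigr|
\lesssim\frac\delta N\sqrt{n+1}\,\alpha_n\max_{j\in I_n}|q_j| .
\end{equation}

Fix a Schwartz function $W\geq0$ with $W\geq1$ on $[-T,T]$ and with Fourier
transform supported in $[-1,1]$. Let $\|\cdot\|_W$ be the norm of
$L^2(W\,dt)$. Two exponential sums whose frequency sets are more than $1$
apart are orthogonal in this space.

There are $O(N)$ values of $k$, and
$|\lambda_k^2-\lambda_{k'}^2|\geq2c_0N|k-k'|$. Let
\[
J_k:=\{n:|n-\lambda_k^2|\leq c_0N/2\}.
\]
We write $D=D_1+D_2-D_3$. Here $D_1$ collects the terms with $j\in I_n$ and
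$n\in J_k$. Among the other terms, $D_2$ collects those containing
$e^{-itE_j}$, and $D_3$ those containing $e^{-it\lambda_k^2}$.

For $D_1$, use \eqref{eq:cluster} with
$q_j=(e^{-itE_j}-e^{-it\lambda_k^2})/(E_j-\lambda_k^2)$, and with $q_j=0$ if
$E_j=\lambda_k^2$. We have $|q_j|\lesssim(1+|t|)/(1+|n-\lambda_k^2|)$. By
Cauchy--Schwarz in $n$, the $k$th term of $D_1$ is bounded by
\[
C\delta(1+|t|)\Bigl(\sum_{n\in J_k}\alpha_n^2\Bigr)^{1/2}.
\]
Terms with different $k$ are orthogonal. The sets $J_k$ are disjoint and lie
in $[N^2/2,\infty)$. Thus \eqref{eq:cluster-tail} gives
$\|D_1\|_W\lesssim\delta N^{-1/2}$.

For $D_2$, group the terms by $n$. By \eqref{eq:cluster}, the $n$th group is
bounded by
\[
C\frac\delta N\sqrt{n+1}\,\alpha_n\sum_{k:\,n\notin J_k}\frac1{|n-\lambda_k^2|}
\lesssim\delta\,\frac{\log N}{N}\,\alpha_n .
\]
Indeed, the sum over $k$ is $O(N^{-1}\log N)$ when $n\leq8N^2$, and $O(N/n)$
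otherwise. Groups in the same residue class modulo $3$ are orthogonal. Hence
$\|D_2\|_W\lesssim\delta N^{-1}\log N$.

Finally, $D_3=\sum_k\beta_k\gamma_ke^{-it\lambda_k^2}$, where
\[
|\gamma_k|\lesssim\frac\delta N\sum_{n\notin J_k}
\frac{\sqrt{n+1}\,\alpha_n}{|n-\lambda_k^2|}.
\]
By Cauchy--Schwarz and \eqref{eq:cluster-tail}, the range
$N^2/2\leq n\leq8N^2$ contributes $O(\delta N^{-1/2}N^{-1/2})$. The same tools
give $\sum_{S\leq n<2S}\sqrt{n+1}\,\alpha_n\lesssim S^{3/4}$, so the two
remaining ranges contribute $O(\delta N^{-3/2})$. Thus
$|\gamma_k|\lesssim\delta/N$, and orthogonality gives
$\|D_3\|_W\lesssim\delta N^{-1/2}$.
\end{proof}

\section{Blow-up at a focus}
\label{sec:focus}

We now prove Theorem \ref{thm:focus}. We place the focus at the origin and
keep the notation of Definition \ref{def:focus}. Constants may depend on
$\Omega$ and $m$. For large $\lambda$, put
\[
\eta:=\frac2{m+2},\qquad w:=\lambda^{-\eta}.
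\]
Then $\lambda^2w^{m+2}=1$. The assumption $m\geq4d+18$ gives
\begin{equation}
\label{eq:w}
w^{-(d+5)}\leq\lambda^{1/2}.
\end{equation}

\subsection{A trapped angular profile}

Set
\[
\varphi_d:=\frac{(d-1)\pi}4,\quad c_d:=\frac{(d-1)(d-3)}4,\quad
\mathcal L:=\frac{-\Delta_{\Sph}+c_d}2,\quad\kappa:=\frac{\Lambda+c_d}2 .
\]
For $z\geq1$ and $\sigma\in\Sph$, stationary phase
\cite[Theorems 7.7.1 and 7.7.5]{Hormander1990} gives
\begin{equation}
\label{eq:far-field}
\begin{aligned}
\Bigl(\frac z{2\pi}\Bigr)^{\frac{d-1}2}\int_{\Sph}g(\omega)e^{iz\sigma\cdot\omega}\,d\omega
&=e^{i(z-\varphi_d)}\Bigl(g+\frac iz\mathcal Lg\Bigr)(\sigma)\\
&\quad+e^{-i(z-\varphi_d)}\Bigl(g-\frac iz\mathcal Lg\Bigr)(-\sigma)
+O\bigl(z^{-2}\|g\|_{C^{d+4}}\bigr).
\end{aligned}
\end{equation}
The first correction is a differential operator. It can be identified by
taking $g$ to be a spherical harmonic of degree $n$. Then
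\eqref{eq:far-field} is Hankel's expansion of $J_{n+d/2-1}$, because
$(n+d/2-1)^2-\frac14=n(n+d-2)+c_d$.

The rims of the mirrors will act on the profile $g$ as the potential
$\lambda^2U$, which confines it to $\Theta$. Let $\Phi$ be the positive
solution of
\[
\Phi''(y)=2(y_+)^m\Phi(y)
\]
that decays at $+\infty$. It is decreasing, and it is affine for $y\leq0$. We
normalize it so that $\Phi(y)=\Phi(0)-y$ there. The function $\Phi$ is of class
$C^{m+1}$, and it decays exponentially at $+\infty$ together with these
derivatives. Fix $\zeta\in C_c^\infty(\Theta')$ with $\zeta=1$ near
$\overline\Theta$, and define
\[
g_\lambda:=\zeta\,w\,\Phi(h/w).
\]

\begin{lemma}
\label{lem:profile}
Uniformly on $\Theta'$,
\begin{gather}
(\mathcal L+\lambda^2U-\kappa)g_\lambda=O(w),
\qquad g_\lambda=h_-+O(w),
\label{eq:profile}\\
(1+\lambda^2U)^2|g_\lambda|+(1+\lambda^2U)|\mathcal Lg_\lambda|\lesssim w^{-3}.
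\label{eq:profile-weights}
\end{gather}
Moreover, $\|g_\lambda\|_{C^j}\lesssim w^{-j}$ and
$|\partial_\lambda^jg_\lambda|\lesssim\lambda^{-j}$ for $0\leq j\leq m$.
\end{lemma}

\begin{proof}
Where $\zeta\neq1$, the function $h$ is bounded below by a positive constant,
and all terms are exponentially small in $1/w$. Where $\zeta=1$, put $y=h/w$.
Then $\lambda^2U=w^{-2}|\nabla h|^2(y_+)^m$, and
\[
\Delta_{\Sph}g_\lambda
=-\Lambda h\Phi'(y)+w^{-1}|\nabla h|^2\Phi''(y)
=-\Lambda wy\Phi'(y)+2\lambda^2Ug_\lambda .
\]
Therefore
\[
(\mathcal L+\lambda^2U-\kappa)g_\lambda
=\tfrac12\Lambda w\bigl(y\Phi'(y)-\Phi(y)\bigr).
\]
The functions $y\Phi'-\Phi$ and $\Phi-y_-$ are constant for $y\leq0$ and decay
at $+\infty$. This proves \eqref{eq:profile}. Estimate
\eqref{eq:profile-weights} and the $C^j$ bounds follow from the chain rule and
the decay of $\Phi$. For the last claim, note that
$\lambda\partial_\lambda(w\Phi(y))=\eta w(y\Phi'-\Phi)$, and iterate.
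\end{proof}

\subsection{Helmholtz solutions that nearly vanish on the wall}

Define
\[
v_\lambda(x):=\int_{\Sph}g_\lambda(\omega)e^{i\lambda x\cdot\omega}\,d\omega,
\qquad
\theta_\lambda:=\lambda R_+-\varphi_d+\frac\kappa{\lambda R_+}.
\]
With $b:=\kappa/(R_+R_-)$, set, for large integers $k$,
\[
\nu_k:=\frac\pi\ell\Bigl(k+\frac{d-1}2\Bigr),
\qquad
\lambda_k:=\sqrt{\nu_k^2-2b},
\qquad
u_k:=\Bigl(\frac{\lambda_k}{2\pi}\Bigr)^{\frac{d-1}2}
\operatorname{Im}\bigl(e^{-i\theta_{\lambda_k}}v_{\lambda_k}\bigr).
\]
Each $u_k$ solves $\Delta u_k+\lambda_k^2u_k=0$ in $\R^d$. Put
$\rho_\pm:=R_\pm^{(d-1)/2}$ and $I:=\int_\Theta|h|\,d\omega>0$.

\begin{lemma}
\label{lem:waves}
As $k\to\infty$,
\[
\sup_{\partial\Omega}|u_k|\lesssim\lambda_k^{-1-\eta},
\qquad
\int_\Omega u_k\,dx
=-\frac I{\lambda_k}\bigl(\rho_+-(-1)^k\rho_-\bigr)+O(\lambda_k^{-1-\eta}).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_k$ and $g=g_\lambda$. Since $|x|$ is bounded below on
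$\partial\Omega$, we may use \eqref{eq:far-field} there. Its error is
$O(\lambda^{-2}w^{-d-4})$, which is $O(w/\lambda)$ by \eqref{eq:w}. If
$x/|x|\notin\Theta'\cup(-\Theta')$, the two main terms vanish.

Let $\omega\in\Theta'$, and set
\[
\psi_\pm:=\frac{\lambda^2U(\omega)-\kappa}{\lambda R_\pm}.
\]
On the first mirror, $\lambda r_+-\varphi_d-\theta_\lambda=\psi_+$. Since
$\lambda+b/\lambda=\nu_k+O(\lambda^{-3})$, on the second mirror we have
\[
\lambda r_--\varphi_d+\theta_\lambda
=\ell\Bigl(\lambda+\frac b\lambda\Bigr)-2\varphi_d+\psi_-
=k\pi+\psi_-+O(\lambda^{-3}).
\]
Hence, with $\epsilon_+:=1$ and $\epsilon_-:=-(-1)^k$,
\[
\epsilon_\pm r_\pm^{\frac{d-1}2}u_k(\pm r_\pm\omega)
=g\sin\psi_\pm+\frac{\mathcal Lg}{\lambda r_\pm}\cos\psi_\pm+O(w/\lambda).
\]
Now use $|\sin\psi-\psi|\leq\psi^2$, $|\cos\psi-1|\leq|\psi|$ and
\eqref{eq:profile-weights}. The right side equals
\[
\frac{(\mathcal L+\lambda^2U-\kappa)g}{\lambda R_\pm}
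+O(\lambda^{-2}w^{-3})+O(w/\lambda),
\]
which is $O(w/\lambda)$ by \eqref{eq:profile} and \eqref{eq:w}. This is the
first assertion.

For the second, start from
$\int_\Omega u_k=-\lambda^{-2}\int_{\partial\Omega}\partial_\nn u_k$. The
gradient of $v_\lambda$ is the same kind of integral, with profile
$i\lambda\omega g$. By the leading terms of \eqref{eq:far-field},
$\nabla u_k=O(w^{-d-4})$ on $\partial\Omega$ away from the mirrors, and
\[
\nabla u_k(\pm r_\pm\omega)
=\epsilon_\pm\lambda r_\pm^{-\frac{d-1}2}g(\omega)\cos\psi_\pm\,(\pm\omega)
+O(w^{-d-4}).
\]
On the mirrors, $(\pm\omega)\cdot\nn\,d\mathcal H^{d-1}=r_\pm^{d-1}\,d\omega$.
Lemma \ref{lem:profile} and \eqref{eq:w} give
$r_\pm^{(d-1)/2}g\cos\psi_\pm=\rho_\pm h_-+O(w)$. Consequently
\[
\int_{\partial\Omega}\partial_\nn u_k
=\lambda I\bigl(\rho_+-(-1)^k\rho_-\bigr)+O(\lambda w),
\]
as required.
\end{proof}

\subsection{A test function concentrated at the focus}

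Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $\chi\geq0$. For large $N$, let
\[
\beta_k:=\chi(\lambda_k/N)e^{i\theta_{\lambda_k}},
\qquad
G_N:=\sum_k\beta_ku_k .
\]
The phases are chosen so that the waves $u_k$ add up at the origin and cancel
elsewhere in $\Omega$.

\begin{lemma}
\label{lem:test}
Let $p$ be supercritical, and let $m$ be large in terms of $d$ and $p$. If
$B\subset\Omega$ is a ball centered at the origin and
$F\in L^2(\Omega)\cap L^p(B)$, then
\[
\int_\Omega FG_N\,dx=O(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
We may assume that the radius of $B$ is less than $\min(R_+,R_-)$. With
\[
A(\lambda,\omega):=\chi(\lambda/N)(\lambda/2\pi)^{(d-1)/2}g_\lambda(\omega),
\]
we have
\begin{equation}
\label{eq:G}
2iG_N(x)=\int_{\Sph}\sum_kA(\lambda_k,\omega)
\bigl(e^{i\lambda_kx\cdot\omega}
-e^{2i\theta_{\lambda_k}}e^{-i\lambda_kx\cdot\omega}\bigr)\,d\omega .
\end{equation}
Let $\mathcal C:=\{r\omega:r\in\R,\ \omega\in\Theta'\}$.

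Suppose first that $x\in\Omega\setminus(\mathcal C\cup B)$. The phase
$x\cdot\omega$ has no critical point on the support of $\zeta$, uniformly in
$x$. Integrating by parts $m$ times in $\omega$ and using \eqref{eq:w}, we get
\[
G_N(x)=O\bigl(N^{(d+1)/2}N^{-m/2}\bigr)=O(N^{-1}).
\]

Suppose next that $x\in\Omega\cap(\mathcal C\cup B)$. For $\omega\in\Theta'$,
Definition \ref{def:focus} gives
\[
-\tfrac32R_-\leq x\cdot\omega\leq\tfrac32R_+ .
\]
Apply Poisson summation in $k$ to \eqref{eq:G}, regarding
$\lambda=\sqrt{\nu^2-2b}$ as a function of $\nu$. We obtain integrals in $\nu$
with the phases
\[
\nu(x\cdot\omega+2\ell n)
\qquad\text{and}\qquad
\nu(2R_+-x\cdot\omega+2\ell n),
\qquad n\in\mathbb Z.
\]
The amplitudes are supported where $\nu\asymp N$. By Lemma \ref{lem:profile},
their derivatives of order $j\leq m$ are $O(N^{(d-1)/2-j})$. Except in the
first phase with $n=0$, the coefficient of $\nu$ has modulus at least
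$c(1+|n|)$. So these terms contribute $O(N^{(d+1)/2-m})$ in total. If
$x\in\mathcal C\setminus B$, then $|x\cdot\omega|\geq|x|/2\geq c$, and the
remaining term obeys the same bound.

For $x\in B$, substitute $\xi=\lambda\omega/N$ in the remaining term. We
conclude that, uniformly on $\Omega$,
\begin{equation}
\label{eq:G-local}
G_N(x)=\mathbf 1_B(x)N^{\frac{d+1}2}K_N(Nx)+O(N^{-1}),
\qquad
K_N(y):=\int_{\R^d}A_N(\xi)e^{iy\cdot\xi}\,d\xi,
\end{equation}
where, for a constant $c$,
\[
A_N(\xi):=c\,\chi(|\xi|)\,|\xi|^{-\frac{d-1}2}
\Bigl(1+\frac{2b}{N^2|\xi|^2}\Bigr)^{-1/2}g_{N|\xi|}\Bigl(\frac\xi{|\xi|}\Bigr).
\]
Let $p'$ be the conjugate exponent of $p$. By H\"older's inequality,
\[
\Bigl|\int_\Omega FG_N\,dx\Bigr|
\lesssim N^{-\frac12}N^{-(\frac d2-1-\frac dp)}\|K_N\|_{p'}+N^{-1}.
\]

If $d\geq3$, then $\frac d2-1-\frac dp>0$. The chain rule gives
$\|A_N\|_{C^{d+1}}\lesssim N^{\eta(d+1)}$, and hence
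$\|K_N\|_{p'}\lesssim N^{\eta(d+1)}$. It suffices to take $m$ so large that
$\eta(d+1)\leq\frac d2-1-\frac dp$.

If $d=2$ and $p=\infty$, we must show that $\|K_N\|_1\lesssim1$. Differentiate
$A_N$ at most twice in polar coordinates. All the resulting terms are bounded,
except for a bounded multiple of $w^{-1}(h')^2\Phi''(h/w)$. The angular
integral of this term is $O(\int|\Phi''|)$. Therefore
$\|\nabla A_N\|_\infty+\|\nabla^2A_N\|_1\lesssim1$, and
\[
\|\nabla A_N(\cdot+z)-\nabla A_N\|_2^2
\lesssim|z|\,\|\nabla A_N\|_\infty\|\nabla^2A_N\|_1\lesssim|z| .
\]
It follows that $A_N$ is bounded in $H^{5/4}(\R^2)$. Cauchy--Schwarz and
Plancherel's theorem give $\|K_N\|_1\lesssim1$.
\end{proof}

\subsection{Quadratic sums and the end of the proof}

Put $\chi_1(\mu):=\chi(\mu)/\mu$, and define
\[
S_N(t):=\sum_k\chi_1(\nu_k/N)\bigl(\rho_+-(-1)^k\rho_-\bigr)
e^{i\nu_kR_+}e^{-it\nu_k^2}.
\]
To show that this sum is large infinitely often, we use the following theorem
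of Koukoulopoulos and Maynard \cite{KM2020}. The case we need goes back to
Duffin and Schaeffer \cite{DS1941}.

\begin{theorem}[Duffin--Schaeffer theorem]
\label{thm:DS}
Let $\psi:\mathbb N\to[0,\infty)$ satisfy $\sum_q\psi(q)\phi(q)/q=\infty$, where
$\phi$ is Euler's function. Then for almost every $\tau$ there are infinitely
many coprime pairs $(a,q)$ with $|\tau-a/q|\leq\psi(q)/q$.
\end{theorem}

\begin{lemma}
\label{lem:gauss}
For almost every $t$, we have
$\limsup_{N\to\infty}N^{-1/2}|S_N(t)|=\infty$.
\end{lemma}

\begin{proof}
Let $\tau:=\pi t/(2\ell^2)$, so that
$e^{-it\nu_k^2}=\ee(-\tau(k+\frac{d-1}2)^2)$. Suppose that $\tau=a/q+\beta$,
where $(a,q)=1$ and $q$ is an odd multiple of $Q$. By Definition
\ref{def:focus}(iii), there is an integer $a'$ such that, up to a factor of
modulus one,
\[
S_N(t)=\sum_kc(k)f(\nu_k/N),
\]
where
\[
c(k):=\bigl(\rho_+-(-1)^k\rho_-\bigr)\,\ee\Bigl(\frac{-ak^2+a'k}q\Bigr),
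\qquad
f(\mu):=\chi_1(\mu)\,\ee\Bigl(-\beta\Bigl(\frac{\ell N\mu}\pi\Bigr)^2\Bigr).
\]

Expand $c(k)=\sum_{n\bmod2q}\widehat c(n)\ee(nk/(2q))$. Since $q$ is odd, only
the $\rho_+$ term contributes when $n$ is even, and only the $\rho_-$ term
when $n$ is odd. In each case we meet a complete quadratic Gauss sum modulo
$q$, whose modulus is $\sqrt q$. Hence
\[
|\widehat c(0)|=\rho_+q^{-1/2},
\qquad
|\widehat c(n)|\leq\max(\rho_+,\rho_-)\,q^{-1/2}.
\]
Choose $c_1>0$ so small that $|\beta|N^2\leq c_1$ implies
$|\int f|\geq\frac12\int\chi_1$. Under this condition $\|f\|_{C^2}\lesssim1$.
Poisson summation and two integrations by parts then give
\[
|S_N(t)|\geq\frac N{\sqrt q}\Bigl(c_2-C\frac{q^2}{N^2}\Bigr),
\]
with $c_2>0$ and $C$ independent of $a$, $q$, $\beta$ and $N$.

Let $M$ be a large integer. Apply Theorem \ref{thm:DS} with
$\psi(q)=c_1/(4M^2q)$ for the odd multiples of $Q$, and $\psi(q)=0$ otherwise.
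The series diverges, since $\phi(Qn)\geq\phi(n)$ and
$\sum_{n\text{ odd}}\phi(n)/n^2=\infty$. So for almost every $t$ there are
infinitely many admissible $q$ with $|\beta|\leq c_1/(2Mq)^2$. For each of
them, take the power of two $N\in[Mq,2Mq)$. Then
$|S_N(t)|\geq\frac12c_2\sqrt{MN}$. Since $M$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:focus}]
Fix $T>0$. By Lemma \ref{lem:waves}, Proposition \ref{prop:evolution} applies
to the $u_k$ with $\lambda_k\in[N,2N]$, and with $\delta=CN^{-\eta}$. Thus
\[
\int_\Omega\Psi(t)G_N\,dx
=\sum_k\beta_ke^{-it\lambda_k^2}\int_\Omega u_k\,dx+D(t),
\qquad
\|D\|_{L^2(-T,T)}\lesssim N^{-1/2-\eta}.
\]
Lemma \ref{lem:waves} and the relation $\lambda_k=\nu_k+O(1/N)$ give
\[
\beta_k\int_\Omega u_k\,dx
=-\frac{Ie^{-i\varphi_d}}N\chi_1(\nu_k/N)\bigl(\rho_+-(-1)^k\rho_-\bigr)
e^{i\nu_kR_+}+O(N^{-1-\eta}).
\]
There are $O(N)$ such errors, and they multiply exponentials with separated
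frequencies. Their sum is therefore $O(N^{-1/2-\eta})$ in $L^2(-T,T)$. Since
$\lambda_k^2=\nu_k^2-2b$, we obtain
\[
N^{1/2}\int_\Omega\Psi(t)G_N\,dx
=-Ie^{i(2bt-\varphi_d)}N^{-1/2}S_N(t)+\mathcal E_N(t),
\qquad
\|\mathcal E_N\|_{L^2(-T,T)}\lesssim N^{-\eta}.
\]
As $N$ runs through the powers of two,
$\sum_N\|\mathcal E_N\|_{L^2(-T,T)}^2<\infty$. Hence $\mathcal E_N(t)\to0$ for
almost every $t$. By Lemma \ref{lem:gauss}, for almost every $t$,
\[
\limsup_{N\to\infty}N^{1/2}\Bigl|\int_\Omega\Psi(t)G_N\,dx\Bigr|=\infty .
\]
For each such $t$, Lemma \ref{lem:test} shows that $\Psi(t)\notin L^p(B)$ for
every ball $B\subset\Omega$ centered at the focus.
\end{proof}

\section{Passage from one focus to many}
\label{sec:many}

Two facts remain to be proved. A finite amount of blow-up survives small
changes of the wall, and a focus can be created by an arbitrarily small
change.

\subsection{Stability and insertion of a focus}

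Let $B$ be an open ball, $p$ a supercritical exponent and $n\geq1$ an integer.
Let $\mathcal U(B,p,n)$ be the set of $f\in C(\Sph)$ such that
$\overline B\subset\Omega_f$ and
\[
\bigl|\{t\in[-n,n]:\|\Psi_{\Omega_f}(t)\|_{L^p(B)}\leq n\}\bigr|<1/n .
\]
If $f\in\mathcal U(B,p,n)$ for all $n$, then
$\Psi_{\Omega_f}(t)\notin L^p(B)$ for almost every $t$.

\begin{lemma}[Stability]
\label{lem:open}
The set $\mathcal U(B,p,n)$ is open in $C(\Sph)$.
\end{lemma}

\begin{proof}
Extend $\mathcal R_f:=(1-\Delta_{\Omega_f})^{-1}$ and
$V_f:=e^{it\Delta_{\Omega_f}}$ by zero to operators on $L^2(\R^d)$. If
$\|f'-f\|_\infty\leq\delta$, domain monotonicity gives
\[
\mathcal R_{f-\delta}\leq\mathcal R_{f'}\leq\mathcal R_{f+\delta}.
\]
The domains $\Omega_{f\pm\delta}$ are dilates of $\Omega_f$. Since
$\mathcal R_f$ is compact and dilations are strongly continuous,
$\mathcal R_{f\pm\delta}\to\mathcal R_f$ in norm as $\delta\to0$. Thus
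$\mathcal R_{f'}\to\mathcal R_f$ in norm as $f'\to f$.

Applying the continuous function $y\mapsto ye^{-it(1/y-1)}$ on $[0,1]$, we
obtain $V_{f'}\mathcal R_{f'}\to V_f\mathcal R_f$ in norm. So
$V_{f'}\to V_f$ strongly on the range of $\mathcal R_f$, which is dense in
$L^2(\Omega_f)$. Also $\mathbf 1_{\Omega_{f'}}\to\mathbf 1_{\Omega_f}$ in $L^2$.
It follows that $\Psi_{\Omega_{f'}}(t)\to\Psi_{\Omega_f}(t)$ in $L^2$ for every
$t$.

Consequently $\|\Psi_{\Omega_f}(t)\|_{L^p(B)}$ is lower semicontinuous in $f$.
By Fatou's lemma, so is the measure of the set of $t\in[-n,n]$ at which this
norm exceeds $n$.
\end{proof}

\begin{lemma}[Insertion of a focus]
\label{lem:insertion}
Let $f\in C^2(\Sph)$ and $m\geq4d+18$. Let $B\subset\Omega_f$ be an open ball
that meets the line $\R\omega_0$, where $\omega_0\in\Sph$. There is
$\widetilde f\in C^2(\Sph)$, arbitrarily close to $f$ in the uniform norm and
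equal to $f$ outside arbitrarily small caps about $\pm\omega_0$, such that
$\Omega_{\widetilde f}$ has a focus of order $m$ in $B$. We may also arrange
the following.
\begin{enumerate}
\item[(a)] If $\max|\nabla f|<L$, then $\max|\nabla\widetilde f|<L$.
\item[(b)] If $f=0$ near $\pm\omega_0$ and $B\subset\{|x|<1-\varepsilon\}$, then
the principal curvatures of the modified part of the boundary lie in
$[1/3,2/\varepsilon]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $\R\omega_0$ meets $\partial\Omega_f$ transversally at two points
$x_\pm$. Choose $x_0\in B$ on this line so that $R_\pm:=|x_\pm-x_0|$ satisfy
Definition \ref{def:focus}(iii). Such points are dense in the chord. We
describe the change near $\omega_0$; the change near $-\omega_0$ is the same.

Near $x_+$, the sphere of radius $R_+$ about $x_0$ is a radial graph
$r=e^{f_1(\omega)}$, with $f_1(\omega_0)=f(\omega_0)$ and
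$\nabla f_1(\omega_0)=0$. Let $\varrho$ denote the distance to $\omega_0$, and
let $\delta>0$. Choose a smooth $0\leq\zeta_1\leq1$ that equals $1$ near
$\omega_0$, is supported in $\{\varrho<\delta\}$, and satisfies
\[
\varrho|\nabla\zeta_1|+\varrho^2|\nabla^2\zeta_1|\leq\delta .
\]
A slowly varying function of $\log\varrho$ has these properties. Set
$f_2:=f+\zeta_1(f_1-f)$. Since $f_1-f=O(\varrho)$, we have
\[
f_2-f=O(\delta),
\qquad
\nabla f_2=(1-\zeta_1)\nabla f+O(\delta).
\]
This gives (a) for $f_2$ when $\delta$ is small.

In case (b), $f_1=O(\varrho^2)$ and $\nabla f_1=O(\varrho)$. On the small cap,
$f_2$ and $\nabla f_2$ are therefore $O(\delta)$, and
$\nabla^2f_2=\zeta_1\nabla^2f_1(\omega_0)+O(\delta)$. So the principal
curvatures are $1-\zeta_1+\zeta_1/R_++O(\delta)$. Since $\varepsilon<R_+<2$,
they lie in a compact subset of $(1/3,2/\varepsilon)$ for small $\delta$.

The boundary now contains two exact spherical pieces centered at $x_0$. Choose
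a cap $\Theta$ about $\omega_0$ so small that every line through $x_0$ with
direction near $\overline\Theta$ meets the boundary only in these two pieces.
In polar coordinates about $x_0$, replace the radii $R_\pm$ near
$\overline\Theta$ by
\[
R_\pm+\zeta_2(h/\delta')\,U/R_\pm ,
\]
where $\zeta_2$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on
$[2,\infty)$. This change is $O(\delta'^{\,m-2})$ in $C^2$. For small $\delta'$
it preserves (a) and (b), and the new box has the form
$\Omega_{\widetilde f}$. Definition \ref{def:focus} holds with
$\Theta'=\{h<\delta'\}$.
\end{proof}

\subsection{Proofs of the main theorems}

Let $\mathcal P$ be a countable set of supercritical exponents that contains
$\infty$ and, if $d\geq3$, has infimum $2d/(d-2)$. Call a ball \emph{rational}
if its center and radius are rational. Since $P_\Omega=|\Psi_\Omega|^2$, it
suffices to prove that $\Psi(t)\notin L^p(B)$ for almost every $t$, for each
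$p\in\mathcal P$ and each relevant rational ball $B$.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a rational ball $B$, an exponent $p\in\mathcal P$ and $n\geq1$, let
\[
\mathcal O(B,p,n):=\bigl\{f\in\mathcal X_L:
\overline B\not\subset\overline{\Omega_f}\ \text{ or }\
f\in\mathcal U(B,p,n)\bigr\}.
\]
This set is open by Lemma \ref{lem:open}. To see that it is dense, let
$f\in\mathcal X_L$ with $\overline B\subset\overline{\Omega_f}$. After adding a
small positive constant to $f$, we have $\overline B\subset\Omega_f$. After
multiplying by a constant slightly less than $1$ and averaging over small
rotations, we may also assume that $f$ is smooth and $\max|\nabla f|<L$.

Lemma \ref{lem:insertion} now gives a nearby $\widetilde f\in\mathcal X_L$ whose
box has a focus of order $m\geq m_0(d,p)$ in $B$. By Theorem \ref{thm:focus},
$\widetilde f\in\mathcal U(B,p,n)$.

By Baire's theorem, the intersection of all the sets $\mathcal O(B,p,n)$ is
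residual. If $f$ belongs to it, then $f\in\mathcal U(B,p,n)$ for all $p$ and
$n$ and all rational balls with $\overline B\subset\Omega_f$. This proves the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $\varepsilon_0>0$ be small. Enumerate the triples $(B_i,p_i,n_i)$, $i\geq1$,
in which $B_i$ is a rational ball with closure in $\{|x|<1-\varepsilon_0\}$,
$p_i\in\mathcal P$ and $n_i\geq1$. We construct functions $f_i\in C^2(\Sph)$ and
nested closed balls $\mathcal B_i\subset C(\Sph)$ centered at $f_i$, with radii
tending to zero. Start with $f_0=0$ and with $\mathcal B_0$ of radius
$\varepsilon_0/2$.

At stage $i$, the function $f_{i-1}$ vanishes outside a finite union
$Z_{i-1}$ of antipodal pairs of closed caps, where $Z_0=\varnothing$. If $B_i$
contains no point $x\neq0$ with $x/|x|\notin Z_{i-1}$, keep $f_i=f_{i-1}$ and
$Z_i=Z_{i-1}$, and halve the radius of the ball.

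Otherwise, apply Lemma \ref{lem:insertion}(b) with $\omega_0=x/|x|$ and
$m\geq m_0(d,p_i)$. Use a pair of closed caps that is disjoint from $Z_{i-1}$
and has total measure less than $2^{-i}\varepsilon_0$, and add it to $Z_{i-1}$
to form $Z_i$. We obtain $f_i$ in the interior of $\mathcal B_{i-1}$. By
Theorem \ref{thm:focus} and Lemma \ref{lem:open}, we can choose
\[
\mathcal B_i\subset\mathcal B_{i-1}\cap\mathcal U(B_i,p_i,n_i)
\]
with radius at most $2^{-i}$.

Let $f:=\lim f_i$ and $\Omega:=\Omega_f$. The modifications have disjoint
supports, so each $\partial\Omega_{f_i}$ has principal curvatures in
$[1/3,2/\varepsilon_0]$. Hence each $\Omega_{f_i}$ is convex and contains a
tangent ball of radius $\varepsilon_0/2$ at every boundary point. Both
properties pass to the limit, so $\Omega$ is convex with $C^{1,1}$ boundary.

Define
\[
K:=\Bigl\{x:0<|x|<1-\varepsilon_0,\ \frac x{|x|}\notin\bigcup_iZ_i\Bigr\}.
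\]
For small $\varepsilon_0$, the box $\Omega$ is within $\varepsilon$ of the unit
ball, and $\vol(K)\geq(1-\varepsilon)\vol(\Omega)$. If $B_i$ meets $K$, a focus
was inserted at stage $i$, and so $f\in\mathcal U(B_i,p_i,n_i)$. Every open
ball that meets $K$ contains one of the rational balls $B_i$ that meets $K$.
This gives the conclusions of Theorem \ref{thm:generic} on all such balls.

Finally, for almost every $t$ the density has essential upper limit $\infty$
at every point of $K$, while its essential lower limit is finite almost
everywhere. So a bounded part of its completed graph has positive
$(d+1)$-dimensional volume.
\end{proof}

\begin{thebibliography}{EHM24}

\bibitem[Ata26]{Ataei2026}
Masoud Ataei.
\newblock Fractality of the Schr\"odinger density for rough data.
\newblock arXiv preprint arXiv:2608.22547, 2026.

\bibitem[BB91]{BabichBuldyrev1991}
V.~M. Babi\v{c} and V.~S. Buldyrev.
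\newblock {\em Short-Wavelength Diffraction Theory: Asymptotic Methods}.
\newblock Springer-Verlag, Berlin, 1991.

\bibitem[Ber96]{Berry1996}
Michael~V. Berry.
\newblock Quantum fractals in boxes.
\newblock {\em Journal of Physics A}, 29:6617--6629, 1996.

\bibitem[BGT04]{BGT2004}
Nicolas Burq, Patrick G\'erard, and Nikolay Tzvetkov.
\newblock Strichartz inequalities and the nonlinear Schr\"odinger equation on
compact manifolds.
\newblock {\em American Journal of Mathematics}, 126:569--605, 2004.

\bibitem[BH11]{BarnettHassell2011}
Alex~H. Barnett and Andrew Hassell.
\newblock Boundary quasi-orthogonality and sharp inclusion bounds for large
Dirichlet eigenvalues.
\newblock {\em SIAM Journal on Numerical Analysis}, 49:1046--1063, 2011.

\bibitem[BK96]{BerryKlein1996}
Michael~V. Berry and Susanne Klein.
\newblock Integer, fractional and fractal Talbot effects.
\newblock {\em Journal of Modern Optics}, 43:2139--2164, 1996.

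\bibitem[CET15]{CET2015}
Vasilis Chousionis, M.~Burak Erdo\u{g}an, and Nikolaos Tzirakis.
\newblock Fractal solutions of linear and nonlinear dispersive partial
differential equations.
\newblock {\em Proceedings of the London Mathematical Society}, 110:543--564,
2015.

\bibitem[DS41]{DS1941}
R.~J. Duffin and A.~C. Schaeffer.
\newblock Khintchine's problem in metric Diophantine approximation.
\newblock {\em Duke Mathematical Journal}, 8:243--255, 1941.

\bibitem[EHM24]{EHM2024}
M.~Burak Erdo\u{g}an, Chi N.~Y. Huynh, and Ryan McConnell.
\newblock Talbot effect on the sphere and torus for $d\geq2$.
\newblock {\em Mathematische Zeitschrift}, 306, 2024.

\bibitem[ES19]{ErdoganShakan2019}
M.~Burak Erdo\u{g}an and George Shakan.
\newblock Fractal solutions of dispersive partial differential equations on the
torus.
\newblock {\em Selecta Mathematica}, 25, 2019.

\bibitem[FJK77]{FJK1977}
H.~Fiedler, W.~Jurkat, and O.~K\"orner.
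\newblock Asymptotic expansions of finite theta series.
\newblock {\em Acta Arithmetica}, 32:129--146, 1977.

\bibitem[Haj96]{Hajlasz1996}
Piotr Haj{\l}asz.
\newblock Sobolev spaces on an arbitrary metric space.
\newblock {\em Potential Analysis}, 5:403--415, 1996.

\bibitem[H\"or90]{Hormander1990}
Lars H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
\newblock Springer-Verlag, Berlin, second edition, 1990.

\bibitem[HX26]{HuXi2026}
Xucheng Hu and Yakun Xi.
\newblock Kuznecov formulas for domains with fractal boundary.
\newblock arXiv preprint arXiv:2610.08487, 2026.

\bibitem[KM20]{KM2020}
Dimitris Koukoulopoulos and James Maynard.
\newblock On the Duffin--Schaeffer conjecture.
\newblock {\em Annals of Mathematics}, 192:251--307, 2020.

\bibitem[KT98]{KeelTao1998}
Markus Keel and Terence Tao.
\newblock Endpoint Strichartz estimates.
\newblock {\em American Journal of Mathematics}, 120:955--980, 1998.

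\bibitem[Osk92]{Oskolkov1992}
K.~I. Oskolkov.
\newblock A class of I.~M. Vinogradov's series and its applications in harmonic
analysis.
\newblock In {\em Progress in Approximation Theory}, pages 353--402. Springer,
New York, 1992.

\bibitem[Pin94]{Pinsky1994}
Mark~A. Pinsky.
\newblock Pointwise Fourier inversion and related eigenfunction expansions.
\newblock {\em Communications on Pure and Applied Mathematics}, 47:653--681,
1994.

\bibitem[Rod00]{Rodnianski2000}
Igor Rodnianski.
\newblock Fractal solutions of the Schr\"odinger equation.
\newblock {\em Contemporary Mathematics}, 255:181--187, 2000.

\end{thebibliography}
\end{document}
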